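# Conics on K3 surfaces of degree ten and twelve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth K3 surface of degree $10$ in $\mathbb P^6$ contains at most $100$ conics. Equality holds exactly for the double covers of the quintic del Pezzo surface branched along the smooth members of the Wiman–Edge pencil. We also construct K3 surfaces of degree $12$ in $\mathbb P^7$ with $90$ conics, and use a recent theorem on equiangular lines to show that this number is maximal. It follows that Degtyarev's conjecture that surfaces with the maximal number of conics contain no lines is true in degree $10$ and false in degree $12$.

## 1. Introduction

In this article, we find the largest number of conics on a smooth K3 surface of degree $10$ or $12$, and we classify the surfaces of degree $10$ which attain it.

We work over $\mathbb C$. A *K3 surface of degree $D$* is a K3 surface $S$ with a very ample class $H$ of square $D$. A *conic* is a smooth conic or a union of two distinct incident lines.

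### 1.1. Conics on polarized K3 surfaces

The maximal number of lines on a K3 surface is known in every degree (see [Deg19]). Much less is known about the maximal number $N_D$ of conics, whose study goes back to the quartics of Barth and Bauer [BB94, Bau95].

Degtyarev proved by computer-aided lattice classifications that $N_6=285$ [Deg22a] and $N_4=800$ [Deg24]. He also showed that $N_8\ge176$, and that $176$ is the maximum in a class of Kummer octics [Deg22c]. In large degree, Miyaoka [Miy09] bounds the number of smooth conics by $24D/(D-16)$ for $D>16$, and Rams and Schütt [RS25] show that its maximum is $24$ for $D>336$.

Miyaoka's inequality does not apply in degrees $10$ and $12$. We know of no earlier upper bound or conjectural value for $N_{10}$ or $N_{12}$.

### 1.2. The Wiman–Edge pencil

Let $\Sigma$ be the smooth del Pezzo surface of degree five, whose automorphism group is $\mathfrak S_5$. For a smooth curve $B\in|-2K_\Sigma|$, let $\pi\colon S_B\to\Sigma$ be the double cover branched along $B$. The class $H=-\pi^*K_\Sigma$ embeds $S_B$ in $\mathbb P^6$ as a quadric section of the cone over $\Sigma$, so $S_B$ is a K3 surface of degree $10$.

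The $\mathfrak A_5$-invariant members of $|-2K_\Sigma|$ form the *Wiman–Edge pencil*, whose general member is smooth [Edg81, DFL18]. The associated K3 surfaces appear in [FL21, Section 5.3].

### 1.3. Main results

Our first result settles the problem in degree ten.

**Theorem 1.1.** *A K3 surface of degree $10$ contains at most $100$ conics. It contains exactly $100$ if and only if it is isomorphic, as a polarized surface, to $S_B$ for a smooth member $B$ of the Wiman–Edge pencil. In this case all its conics are smooth and it contains no lines.*

So the extremal surfaces move in a one-parameter family, whereas in degrees $4$ and $6$ they are rigid.

The proof uses no computer. It is organized by the classes $E$ with $E^2=0$ and $E\cdot H=4$. The conics meeting every such class once form a spherical two-distance set, which we bound by a refinement of the classical trace inequality [LS73, DGS77]. This is insufficient only when some $E$ is orthogonal to many conics. In that situation, a binary code of the kind used by Nikulin [Nik75] and Beauville [Bea80] produces symplectic involutions of $(S,H)$. These involutions finish the estimate and identify the extremal surfaces.

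The same method applies in degree twelve.

**Theorem 1.2.** *A K3 surface of degree $12$ contains at most $90$ conics. The bound is attained by a surface without lines, and also by a surface with $36$ lines.*

One step of the upper bound uses the theorem of Djaljapayan, Liao and Yu [DLY26] that $\mathbb R^{20}$ contains at most $90$ equiangular lines. That theorem is a recent preprint with a computer-assisted proof. Without it, our arguments give $90\le N_{12}\le93$. Theorem 1.1 does not depend on it.

In both theorems the maximum is unchanged if one counts only smooth conics.

### 1.4. The conjecture on lines

The examples in low degree led Degtyarev to the following prediction.

**Conjecture 1.3** ([Deg22c, Conjecture 1.6]). *There is a number $N_D^*<N_D$ such that a K3 surface of degree $D$ with more than $N_D^*$ conics contains no lines.*

Theorem 1.1 shows that $N^*_{10}=99$ has this property, while the second surface of Theorem 1.2 is a counterexample.

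**Corollary 1.4.** *Conjecture 1.3 holds for $D=10$ and fails for $D=12$.*

## 2. Conics and quartic classes

This section contains the tools common to both degrees. We fix a K3 surface $(S,H)$ of degree $D\in\{10,12\}$ and put $\Lambda=H^2(S,\mathbb Z)$. The *degree* of a class $x$ is $x\cdot H$.

### 2.1. Projective models and automorphisms

We use Saint-Donat's criterion in its lattice form (see also [Deg22a, Section 2.1]).

**Theorem 2.1** ([SD74]). *A nef class $H$ with $H^2\ge10$ on a K3 surface $S$ is very ample if and only if $\operatorname{NS}(S)$ contains no class of square $-2$ and degree $0$, and no class of square $0$ and degree $1$ or $2$.*

The Hodge index theorem gives $x^2\le(x\cdot H)^2/D$. Hence a non-zero class of degree $0$ has square at most $-4$, and a class of degree $1$ or $2$ has square at most $-2$.

By Riemann–Roch, a class of square $-2$ and degree $1$ or $2$ is represented by a line or a conic. The representative is unique because $S$ is not uniruled. We identify lines and conics with their classes.

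**Theorem 2.2** (see [Nik79a] and [Huy16, Chapters 7 and 15]). *A Hodge isometry of $\Lambda$ fixing $H$ is induced by a unique automorphism of $S$. The anti-invariant lattice of a symplectic involution is isomorphic to $E_8(-2)$.*

A finite symplectic group fixing a point embeds in $\mathrm{SL}_2(\mathbb C)$. In particular, a symplectic involution has only isolated fixed points.

**Lemma 2.3.** *Suppose that a group $G\cong(\mathbb Z/2)^r$ of symplectic automorphisms, with $r\ge2$, preserves a conic. Then $r=2$ and the conic is smooth.*

*Proof.* Since $\mathrm{SL}_2(\mathbb C)$ has only one involution, $G$ has no fixed point. So the conic has no node. The action on the conic is faithful because fixed points are isolated, and $\mathrm{PGL}_2(\mathbb C)$ does not contain $(\mathbb Z/2)^3$. ∎

### 2.2. The quartic classes

**Definition 2.4.** A *quartic class* is a class $E\in\operatorname{NS}(S)$ with $E^2=0$ and $E\cdot H=4$. We write $k$ for the number of quartic classes.

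A quartic class is primitive by Theorem 2.1. It need not be nef.

**Lemma 2.5.** *Let $c\ne c'$ be conics and let $E\neq E'$ be quartic classes.*

*(a) One has $c\cdot c'\in\{0,1,2\}$. If $c\cdot c'=2$, then $c+c'$ is a quartic class orthogonal to $c$.*

*(b) One has $c\cdot E\in\{0,1,2\}$. If $c\cdot E=0$, then $E-c$ is a conic.*

*(c) One has $E\cdot E'=2$.*

*Proof.* The lower bounds follow from $(c-c')^2\le-4$, $(E-c)^2\le-2$ and $(E-E')^2\le-4$. The Hodge index theorem gives
$$(c+c')^2\le 16/D,\qquad (c+E)^2\le 36/D,\qquad (E+E')^2\le 64/D .$$
These give the upper bounds, except that $E\cdot E'=3$ remains possible for $D=10$. In that case $H-E-E'$ would have square $0$ and degree $2$. The other assertions are immediate. ∎

An *$E$-pair* is a set $\{c,E-c\}$ of two conics. Its *vector* is $w=c-E/2$, which is defined up to sign.

Conics $c,c'$ from different $E$-pairs are orthogonal, since $c'\cdot c$ and $c'\cdot(E-c)$ are non-negative with sum zero. Similarly, if $c'$ is a conic with $c'\cdot E=1$, these two numbers are $0$ and $1$. For such a conic $c'$ and the vectors $w,w'$ of distinct $E$-pairs, we therefore have
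$$w^2=-2,\qquad w\cdot H=w\cdot E=w\cdot w'=0,\qquad w\cdot c'=\pm\tfrac12. \tag{1}$$

### 2.3. The symplectic involutions

Let $\{c_j,E-c_j\}$, for $1\le j\le g$, be all the $E$-pairs, with vectors $w_j$. Consider the binary code
$$\mathcal K_E=\Big\{T\subset\{1,\dots,g\}\ \Big|\ \sum_{j\in T}c_j\in2\Lambda+\mathbb ZE\Big\},$$
which does not depend on the choice of $c_j$ in its pair. For $T\in\mathcal K_E$ put
$$\iota_T(x)=x+\sum_{j\in T}(x\cdot w_j)\,w_j .$$

**Proposition 2.6.** *The maps $\iota_T$ form a group $G_E\cong\mathcal K_E$ of symplectic automorphisms of $(S,H)$, which preserves every $E$-pair. Moreover:*

*(a) Every non-empty $T\in\mathcal K_E$ has eight elements.*

*(b) One has $g\le12$. If $g=11$, then $|G_E|=2$. If $g=12$, then $|G_E|=4$ and every $E$-pair belongs to exactly two words of $\mathcal K_E$.*

*(c) If $c$ is a conic with $c\cdot E=1$, then $c\cdot\iota(c)=0$ for all $\iota\ne1$ in $G_E$.*

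*Proof.* Write $\sum_{T}c_j=2v+\lambda E$ with $v\in\Lambda$ and $\lambda\in\mathbb Z$. Then $v\cdot E=0$ and $4v^2=-2|T|$, so $4$ divides $|T|$. For $x\in\Lambda$ and $e=x\cdot E$ one computes
$$\iota_T(x)=x+\sum_{j\in T}(x\cdot c_j)c_j-ev-\Big(x\cdot v+\lambda e-\frac{|T|}{4}e\Big)E\in\Lambda .$$
The map $\iota_T$ is the product of the commuting reflections in the $w_j$, $j\in T$, and it is the identity on $H$ and on $H^{2,0}$. Theorem 2.2 now gives the first assertion and (a).

The lattice $E^\perp/\mathbb ZE$ is unimodular of rank $20$. The $c_j$ span a totally isotropic subspace of its reduction modulo $2$, and such a subspace has dimension at most $10$. So any $g'$ pairs support a subcode of dimension $\kappa\ge g'-10$.

Each point of the support of this subcode lies in half of its words. By (a), the support has $16-2^{4-\kappa}$ points. For $g'=13$ this would be at least $14$, so $g\le12$. The same two formulas give the rest of (b).

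Finally, (1) gives $c\cdot\iota_T(c)=-2+8\cdot\frac14=0$, which is (c). ∎

An automorphism fixing $H$ and $E$ permutes the $E$-pairs and preserves $\mathcal K_E$. It therefore normalizes $G_E$.

### 2.4. The trace inequality

Call a conic $c$ *transversal* if $c\cdot E=1$ for every quartic class $E$, and let $n$ be the number of transversal conics. When $k=0$, every conic is transversal.

Let $V\subset\operatorname{NS}(S)_{\mathbb Q}$ be the orthogonal complement of $H$ and the quartic classes, with the positive definite form $\langle x,y\rangle=-x\cdot y$. All transversal conics have the same projection $\gamma$ to $V^\perp$. Put $t=\gamma^2$ and $x_c=c-\gamma\in V$. By Lemma 2.5(a),
$$|x_c|^2=2+t,\qquad \langle x_c,x_{c'}\rangle=t-c\cdot c'\in\{t,t-1\}\quad\text{for }c\neq c'. \tag{2}$$
Let $F=\sum_c\langle x_c,\cdot\rangle\,x_c$, where $c$ runs over the transversal conics.

**Lemma 2.7** (cf. [DGS77]). *If $t\le\frac12$ and $\dim V\le d$, then*
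$$\operatorname{tr}F=(2+t)n,\qquad \operatorname{tr}F^2\le6n+t(1-t)n^2,\qquad n\Big(\frac{(2+t)^2}{d}-t(1-t)\Big)\le6 .$$

*Proof.* The first formula is clear. Summing $(\langle x_c,x_{c'}\rangle-t)(\langle x_c,x_{c'}\rangle-t+1)$ over all $c,c'$ and using (2) gives
$$6n=\operatorname{tr}F^2+(1-2t)\Big|\sum_c x_c\Big|^2-t(1-t)n^2 .$$
This proves the second formula. The third follows from $(\operatorname{tr}F)^2\le d\operatorname{tr}F^2$. ∎

We will need the following cases. In each of them $H$ and the quartic classes $E_i$ are linearly independent, so one can take $d=19-k$.

| $D$ | $k$ | $\gamma$ | $t$ | bound on $n$ |
|---|---|---|---|---|
| 10 | 0 | $H/5$ | $2/5$ | 95 |
| 10 | 1 | $(2H-E_1)/8$ | $3/8$ | 75 |
| 10 | 2 | $(2H-E_1-E_2)/6$ | $1/3$ | 61 |
| 10 | 3 | $(2H-E_1-E_2-E_3)/4$ | $1/4$ | 46 |
| 12 | 0 | $H/6$ | $1/3$ | 93 |
| 12 | 1 | $(H-E_1)/4$ | $1/4$ | 64 |

*Table 1.*

## 3. Surfaces of degree ten with few quartic classes

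In this section $D=10$. We show that a surface with at most three quartic classes has fewer than $100$ conics.

### 3.1. The three kinds of conics

**Lemma 3.1.** *One has $k\in\{0,1,2,3,5\}$. If $k=5$, then $E_1+\dots+E_5=2H$.*

*Proof.* Given four quartic classes, Lemma 2.5(c) shows that $E_5=2H-E_1-\dots-E_4$ is a fifth. A sixth class $E$ would satisfy $8=2H\cdot E=10$. ∎

For distinct indices, the classes
$$c_{ij}=H-E_i-E_j,\qquad c_{ijl}=E_l-c_{ij}=E_i+E_j+E_l-H$$
are conics. We call them *special*. They have even intersection with every quartic class. Their number is $0,0,1,4,10$ for $k=0,1,2,3,5$ respectively; when $k=5$ one has $c_{123}=c_{45}$, and so on.

Call a conic *vertical for $E_i$* if $c\cdot E_i=0$ and $c\cdot E_j=1$ for all $j\ne i$.

**Lemma 3.2.** *Every conic is special, vertical or transversal.*

*Proof.* If $c\cdot E_i=2$, then $H-E_i-c$ is a quartic class $E_j\neq E_i$, so $c=c_{ij}$.

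If $c\cdot E_i=c\cdot E_j=0$ with $i\neq j$, then the conic $E_i-c$ has intersection $2$ with $E_j$ and $0$ with $E_i$. So it equals $c_{jl}$ with $l\ne i$, and $c=c_{ijl}$.

By Lemma 2.5(b), the remaining conics are vertical or transversal. ∎

An $E_i$-pair consists of two special conics or of two vertical conics. The number of special $E_i$-pairs is zero for $k\le2$, one for $k=3$, and three for $k=5$.

Let $f_i$ be the number of vertical $E_i$-pairs, and put $m=\sum f_i$ and $G_i=G_{E_i}$. Then
$$\#\{\text{conics}\}=n+2m+\#\{\text{special conics}\}. \tag{3}$$
The vector of a vertical pair lies in $V$.

**Lemma 3.3.** *Every word of $\mathcal K_{E_i}$ contains an even number of special pairs. If $k\in\{2,3\}$ and $i\neq j$, then:*

*(a) The group $G_i$ fixes all quartic classes and acts freely on the vertical $E_j$-pairs. In particular, $|G_i|$ divides $f_j$.*

*(b) The groups $G_i$ and $G_j$ generate their direct product, and $|G_i|\,|G_j|\le4$.*

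*(c) If $k=3$, then $f_i\le10$, and $f_i=10$ implies $|G_i|=2$.*

*Proof.* Let $j\neq i$ and let $w$ be the vector of an $E_i$-pair. Then $E_j\cdot w$ is $0$ if the pair is vertical and $\pm1$ if it is special. The sum of the vectors in a word lies in $2\Lambda+\mathbb ZE_i$, so it has even intersection with $E_j$. This proves the first assertion.

For $k\le3$ it follows that no word contains a special pair, so $G_i$ fixes every quartic class. Together with Proposition 2.6(b), this also gives (c).

If $c$ is vertical for $E_j$ and $1\ne\iota\in G_i$, then $c\cdot\iota(c)=0$ by Proposition 2.6(c). So $\iota(c)$ is neither $c$ nor $E_j-c$, which proves (a).

Suppose that $G_j\ne1$. Then vertical $E_j$-pairs exist and $G_j$ preserves each of them, so $G_i\cap G_j=1$ by (a). The two groups normalize each other, hence they commute. Their product preserves $c_{ij}$, and Lemma 2.3 gives (b). ∎

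### 3.2. The refined trace inequality

The vertical pairs constrain the operator $F$, and this improves Table 1.

**Proposition 3.4.** *Let $k\in\{2,3\}$ and $s=\sum_i f_i/(16-f_i)$. Then $s\ge km/(16k-m)$, and*
$$n\le\frac{216\,(17+s)}{5\,(12+s)}\quad\text{if }k=2,\qquad\qquad n\le\frac{1536}{33+s}\quad\text{if }k=3 .$$

*Proof.* The bound on $s$ follows from convexity.

Enlarge $V_{\mathbb R}$ to a Euclidean space of dimension exactly $d=19-k$. Let $\Pi_i$ be the orthogonal projector onto the span of the vectors of the vertical $E_i$-pairs. By (1), such a vector has product $\pm\frac12$ with every $x_c$, and with the vector of every vertical $E_j$-pair for $j\neq i$. Hence
$$\operatorname{tr}\Pi_i=f_i,\qquad \operatorname{tr}(\Pi_i\Pi_j)=\frac{f_if_j}{16},\qquad \operatorname{tr}(\Pi_iF)=\frac{nf_i}{8}.$$

Put $\Pi=\sum_i\Pi_i/(16-f_i)$ and $F_0=F-\frac n8I$. Then
$$\operatorname{tr}\Pi=s,\qquad\operatorname{tr}\Pi^2=\frac{s+s^2}{16},\qquad\operatorname{tr}(\Pi F_0)=0 .$$
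The Cauchy–Schwarz inequality for $F_0$ and $I-\frac{16}{1+s}\Pi$ gives
$$(\operatorname{tr}F_0)^2\le\Big(d-\frac{16s}{1+s}\Big)\operatorname{tr}F_0^2 .$$
By Lemma 2.7,
$$\operatorname{tr}F_0=\tfrac5{24}n,\qquad\operatorname{tr}F_0^2\le6n-\tfrac{55}{576}n^2\qquad\text{if }k=2,$$
$$\operatorname{tr}F_0=\tfrac14n,\qquad\operatorname{tr}F_0^2\le6n-\tfrac18n^2\qquad\text{if }k=3 .$$
Substituting gives the two bounds. ∎

### 3.3. The case of two involutions

One configuration needs a finer argument. Throughout this subsection we assume that $k=3$ and $f_1=f_2=10$.

By Lemma 3.3, the groups $G_1=\langle\iota_1\rangle$ and $G_2=\langle\iota_2\rangle$ generate a Klein four-group $G$ fixing $H,E_1,E_2,E_3$. Put $\iota_3=\iota_1\iota_2$.

**Lemma 3.5.** *One has $c\cdot\iota_i(c)=0$ for every transversal conic $c$ and $i=1,2,3$. In particular, $G$ acts freely on the transversal conics.*

*Proof.* The special conics are $G$-invariant, hence smooth by Lemma 2.3. So each $E_i$ is the sum of two smooth rational curves with intersection number $2$. It is nef and primitive, and defines a genus one fibration $\phi_i\colon S\to\mathbb P^1$.

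The action of $G$ on the base fixes the point under the special pair, so it factors through a cyclic group. Choose $g_i\ne1$ in $G$ acting trivially on the base of $\phi_i$.

If $g_i=g_j$ with $i\ne j$, then the degree two morphism $(\phi_i,\phi_j)$ makes $S/g_i$ birational to $\mathbb P^1\times\mathbb P^1$. This is impossible because the symplectic form descends. So $g_1,g_2,g_3$ are the three involutions in $G$.

A transversal conic $c$ contains exactly one section of $\phi_i$. If $g_i$ preserved $c$, it would fix this section pointwise. Hence $g_i(c)\ne c$, and $c\cdot g_i(c)\in\{0,1\}$ by (2). Finally, $(c-g_i(c))^2=-4-2\,c\cdot g_i(c)$ is divisible by $4$ by Theorem 2.2. ∎

Decompose $V=V_0\oplus V_1\oplus V_2\oplus V_3$, where $V_0$ is the invariant part and $G$ acts on $V_i$ by the character $\chi_i$ with kernel $\langle\iota_i\rangle$. The anti-invariant space of each $\iota_i$ has dimension $8$ and lies in $V$. Hence $\dim V_i=4$ for $i\geq1$, and $\dim V_0\le4$.

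For each $G$-orbit of transversal conics, choose a representative $c$ and write
$$2x_c=y+y_1+y_2+y_3,\qquad y\in V_0,\quad y_i\in V_i .$$

**Lemma 3.6.** *One has $|y|^2=3$ and $|y_i|^2=2$. Moreover:*

*(a) For two distinct orbits, $\langle y,y'\rangle$ is an integer at most $1$. If it is $1$ or $-3$, then $y_i\perp y_i'$ for all $i$. If it is $-1$, then $y_i=\pm y_i'$ for one index $i$, and $y_i\perp y'_i$ for the other two.*

*(b) For $i=1,2$ there are unit vectors $a_i\in V_0$ and $b_i\in V_i$ such that, for every orbit, one of $\langle y,a_i\rangle$ and $\langle y_i,b_i\rangle$ is $0$ and the other is $\pm1$. They can be chosen with $\langle a_1,a_2\rangle=-\frac12$.*

*Proof.* Here $t=\frac14$, so
$$\langle y,y'\rangle=1-\sum_{g\in G}c\cdot g(c'),\qquad \langle y_i,y'_i\rangle=-\sum_{g\in G}\chi_i(g)\,c\cdot g(c').$$
For $c=c'$, Lemma 3.5 gives the norms. For distinct orbits each $c\cdot g(c')$ is $0$ or $1$, which gives (a).

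Exactly two vertical $E_1$-pairs lie outside the non-empty word of $\mathcal K_{E_1}$. The involution $\iota_1$ fixes their vectors, and $\iota_2$ exchanges the two pairs by Lemma 3.3(a). If $w$ is the vector of one of them, put
$$a_1=\tfrac12(w+\iota_2w),\qquad b_1=\tfrac12(w-\iota_2w).$$
These are unit vectors in $V_0$ and $V_1$. They have the required property because $\langle x_c,w\rangle$ and $\langle x_c,\iota_2w\rangle$ are $\pm\frac12$.

Define $a_2,b_2$ in the same way from the vector $w'$ of an $E_2$-pair. Then $\langle a_1,a_2\rangle=\langle w,w'\rangle=\pm\frac12$, and we may change the sign of $w'$. ∎

**Proposition 3.7.** *If $k=3$ and $f_1=f_2=10$, then $n\le32$.*

*Proof.* The vectors $y$ form a set $\mathcal Y\subset V_0$ with $n/4$ elements. Suppose that $|\mathcal Y|\ge9$.

Let $P$ be the plane spanned by $a_1,a_2$, and let $Q$ be its orthogonal complement in $V_0$. Then $Q$ is a rational quadratic space of dimension at most two.

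For $y\in\mathcal Y$, put $(\alpha,\beta)=(\langle y,a_1\rangle,\langle y,a_2\rangle)$. The projection of $y$ to $P$ has square $\frac43(\alpha^2+\alpha\beta+\beta^2)\le3$, so $(\alpha,\beta)\neq\pm(1,1)$. Let $p_1,p_2,p_3\in P$ correspond to $(0,1),(-1,0),(1,-1)$. They have square $\frac43$ and mutual products $-\frac23$. Each $y\in\mathcal Y$ is of one of two types:

* *type I:* $y\in Q$;
* *type II:* $y=\pm(p_j+r)$ with $r\in Q$ and $|r|^2=\frac53$.

Let $R$ be the set of vectors $r$ which occur. Since $\langle p_j,p_l\rangle\equiv\frac13\pmod{\mathbb Z}$, products of elements of $R$ are congruent to $\frac23$. For distinct $r,r'\in R$ and non-proportional $e,e'$ of type I, the possibilities are as follows.

| pair | product | Gram determinant |
|---|---|---|
| $r,r'$ | $2/3,\ -1/3,\ -4/3$ | $21/9,\ 24/9,\ 1$ |
| $e,r$ | $0,\ \pm1,\ \pm2$ | $5,\ 4,\ 1$ |
| $e,e'$ | $0,\ \pm1,\ -2$ | $9,\ 8,\ 5$ |

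All the determinants which occur have the same class $\Delta\in\mathbb Q^\times/(\mathbb Q^\times)^2$, namely the discriminant of $Q$. In particular, all pairs in $R$ make the same angle, and this angle is not $120^\circ$. So $|R|\le2$.

*Case 1: $R$ does not consist of two vectors with product $-\frac13$.*

We claim that at most six vectors have type II. This is clear if $|R|\le1$, so let $R=\{r,r'\}$.

* If $\langle r,r'\rangle=\frac23$, match $\pm(p_j+r)$ with $\pm(p_j+r')$.
* If $\langle r,r'\rangle=-\frac43$, match $\pm(p_j+r)$ with $\mp(p_{j+1}+r')$, taking indices modulo $3$.

Matched vectors have product $2$, so they cannot both lie in $\mathcal Y$. This proves the claim.

Hence at least three vectors have type I. At most five do, because their mutual angles exceed $60^\circ$. So $R\neq\varnothing$ and $\Delta\in\{1,5\}$. If $\Delta=5$, all vectors of type I are orthogonal to a fixed $r$, so there are at most two of them. Thus $\Delta=1$, and the vectors of type I are among $\pm e_1,\pm e_2$ for an orthogonal pair $e_1,e_2$.

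For $y$ of type II, the integers $\langle y,e_1\rangle$ and $\langle y,e_2\rangle$ have squares adding up to $5$. So $y$ has product $2$ with one of $\pm e_1,\pm e_2$, and that vector is not in $\mathcal Y$. It follows that exactly three vectors have type I and six have type II.

After renaming, all six satisfy $\langle y,e_1\rangle=2$ and $\langle y,e_2\rangle=\pm1$. Their components in $Q$ then have mutual products at least $1$. So their components in $P$ are six non-zero vectors in a plane with non-positive mutual products, which is impossible.

*Case 2: $R=\{r,r'\}$ with $\langle r,r'\rangle=-\frac13$.*

Now $\Delta=6$, so no vector has type I. Thus $\mathcal Y$ is contained in the set of twelve vectors $\pm(p_j+r),\pm(p_j+r')$. Two non-proportional vectors in this set have product $\pm1$. Join two of them by an edge when their product is $-1$. The resulting graph is $5$-regular and has $30$ edges.

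Choose nine elements of $\mathcal Y$. They span at most $30-15+3=18$ edges, with equality only if the three omitted vertices are mutually adjacent.

On the other hand, fix $i\in\{1,2,3\}$. By Lemma 3.6(a), the nine vectors $y_i$ lie on at most four mutually orthogonal lines of $V_i$. So at least six pairs of them are proportional, with equality only if there are four lines carrying $3,2,2,2$ vectors. By the same lemma, the proportional pairs for $i=1,2,3$ correspond bijectively to the edges. There are therefore at least $18$ edges, and equality holds throughout.

Let $i\in\{1,2\}$. The unit vector $b_i$ has squared projection $0$ or $\frac12$ on each of the four lines, so exactly two of the lines are not orthogonal to it. These two lines carry at least four of the nine vectors $y_i$. The corresponding vectors $y$ are orthogonal to $a_i$ by Lemma 3.6(b), so they are the four vectors $\pm(p_i+r),\pm(p_i+r')$.

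The three omitted vertices are therefore among $\pm(p_3+r),\pm(p_3+r')$. Two of them are opposite, hence not adjacent. This is a contradiction. ∎

### 3.4. The count

**Proposition 3.8.** *A K3 surface of degree $10$ with $k\le3$ contains at most $99$ conics.*

*Proof.* We use (3). By Table 1 and Proposition 2.6(b), there are at most $95$ conics if $k=0$, and at most $75+24=99$ if $k=1$.

Let $k=2$, so that the number of conics is $n+2m+1$. Suppose that $m\ge22$ and $f_1\ge f_2$.

* If $f_1=11$, then $f_2=11$ is not divisible by $|G_1|=2$.
* If $f_1=12$, then $4$ divides $f_2$, so $f_2=12$ and $|G_1||G_2|=16$.

Both cases contradict Lemma 3.3, so $m\le21$.

Let $k=3$, so that the number of conics is $n+2m+4$. If $m\ge28$, then Lemma 3.3 shows that some $f_i$ equals $10$ and that the other two are even and at most $10$. So a second one equals $10$. Proposition 3.7 then gives at most $32+60+4=96$ conics.

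The remaining cases follow from Table 1 and Proposition 3.4, whose bounds decrease with $s$.

| $k$ | $m$ | $s$ at least | $n$ at most | conics at most |
|---|---|---|---|---|
| 2 | $\le18$ | $0$ | 61 | 98 |
| 2 | $19,\ 20$ | $38/13$ | 57 | 98 |
| 2 | $21$ | $42/11$ | 56 | 99 |
| 3 | $\le24$ | $0$ | 46 | 98 |
| 3 | $25,\ 26$ | $75/23$ | 42 | 98 |
| 3 | $27$ | $27/7$ | 41 | 99 |

∎

## 4. Double covers of the quintic del Pezzo surface

This section treats the case $D=10$, $k=5$ and completes the proof of Theorem 1.1.

We use the following standard facts (see [DFL18]). The group $\mathfrak S_5$ permutes the five conic bundles of $\Sigma$ in the natural way. The ten lines $\ell_{ab}$ are indexed by the two-element subsets of $\{1,\dots,5\}$, and two lines meet exactly when their subsets are disjoint. The $i$-th conic bundle has three singular fibres $\ell_{ab}+\ell_{cd}$, where $\{a,b,c,d,i\}=\{1,\dots,5\}$.

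### 4.1. The covering involution

**Proposition 4.1.** *A K3 surface of degree $10$ has five quartic classes if and only if it is isomorphic to $S_B$ for a smooth $B\in|-2K_\Sigma|$. The quartic classes are then the pullbacks of the fibre classes of the conic bundles.*

*Proof.* On $S_B$ these pullbacks are five quartic classes, and there are no others by Lemma 3.1.

Conversely, suppose that $k=5$. Let $M$ be the lattice generated by $H$ and the $E_i$, and put $h=H-E_5$. The classes $h,c_{15},\dots,c_{45}$ are mutually orthogonal with squares $2,-2,\dots,-2$. They form a basis of $M$, because
$$H=3h-\sum_{i\le4} c_{i5},\qquad E_5=2h-\sum_{i\le 4} c_{i5},\qquad E_i=h-c_{i5}\quad(i\le4).$$

A class $x\in M\setminus2M$ with $x^2\equiv0\pmod8$ is congruent modulo $2M$ to one of the five $E_i$, as one sees in this basis. Since the $E_i$ are primitive and $|\det M|=2^5$, the lattice $M$ is primitive in $\Lambda$.

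The integral Hodge isometry
$$\tau(x)=(x\cdot h)h-\sum_{i\le4}(x\cdot c_{i5})c_{i5}-x$$
is the identity on $M$ and $-1$ on $M^\perp$. By Theorem 2.2 it is induced by an anti-symplectic involution. Its Lefschetz number is $-10$, so its fixed locus is a non-empty smooth curve $C$.

Let $\pi\colon S\to Z=S/\tau$ be the quotient. The surface $Z$ is smooth, with $q(Z)=0$ and $\pi^*K_Z=-C$. So $Z$ is rational by Castelnuovo's criterion, and $b_2(Z)=5$ gives $K_Z^2=5$. The sublattice $\pi^*\operatorname{Pic}Z\subset M$ has determinant $2^5$, so it equals $M$. Hence $H=\pi^*A$ for an ample class $A$ with $A^2=5$.

The number $e=-K_Z\cdot A$ is positive, and Riemann–Roch gives $h^0(A)\ge1+(5+e)/2$. Since $H$ is very ample and $h^0(H)=7$, one has $h^0(A)\le6$. So $e\le5$, and the Hodge index theorem forces $A=-K_Z$. Thus $Z\cong\Sigma$, and the branch curve lies in $|-2K_\Sigma|$. ∎

### 4.2. The extremal surfaces

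**Proposition 4.2.** *The surface $S_B$ contains at most $100$ conics. If it contains $100$, then $B$ is $\mathfrak A_5$-invariant.*

*Proof.* Every conic satisfies $\sum_i c\cdot E_i=4$, so none is transversal. Proposition 2.6(b) gives $f_i+3\le12$. By (3), the number of conics is $10+2\sum f_i\le100$.

Suppose that equality holds, so that every $E_i$ has twelve pairs. By Proposition 2.6(b) and Lemma 3.3, each of the three non-empty words of $\mathcal K_{E_5}$ contains exactly two of the three special pairs, and each choice of two occurs once.

The vectors of the special pairs are
$$\tfrac12(E_3+E_4-E_1-E_2),\qquad\tfrac12(E_2+E_4-E_1-E_3),\qquad\tfrac12(E_2+E_3-E_1-E_4).$$
The product of the reflections in the first two permutes the $E_i$ as $(14)(23)$. The other two products give the other two double transpositions of $\{1,2,3,4\}$. Reflections in vectors of vertical pairs fix every $E_i$. So $G_5$ acts on the quartic classes as the Klein four-group fixing $E_5$, and likewise for each $G_i$.

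The group generated by the $G_i$ preserves $M$, so it commutes with $\tau$. It descends to a group of automorphisms of $\Sigma$ preserving $B$. This group contains all double transpositions, hence it contains $\mathfrak A_5$. ∎

**Proposition 4.3.** *If $B$ is smooth and $\mathfrak A_5$-invariant, then $S_B$ contains $100$ smooth conics and no lines.*

*Proof.* The stabilizer in $\mathfrak A_5$ of a line $\ell\subset\Sigma$ is isomorphic to $\mathfrak S_3$. It permutes faithfully the three points where $\ell$ meets other lines. Being non-cyclic, it has no fixed point on $\ell$. The invariant divisor $B\cap\ell$ of degree two therefore consists of two distinct points, different from those three.

So $\pi^{-1}(\ell)$ is a smooth conic, which gives ten conics. A line of $S_B$ would be a component of one of these curves, so $S_B$ has no lines.

Fix a conic bundle $\phi\colon\Sigma\to\mathbb P^1$. The Klein four-group in its stabilizer in $\mathfrak A_5$ preserves each of the three singular fibres, so it acts trivially on the base. It acts faithfully on $B$, because $B$ is irreducible and spans $\mathbb P^5$. Hence the degree four map $\phi|_B$ is Galois with this group.

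Point stabilizers on $B$ are cyclic, so the fibre over every branch point has the form $2p+2q$. The curve $B$ has genus $6$, and the Riemann–Hurwitz formula gives nine branch points.

Each singular fibre of $\phi$ meets $B$ in four distinct points, so the nine fibres of $\phi$ over the branch points are smooth. The preimage of each of them in $S_B$ splits into two smooth conics. Altogether we obtain $10+5\cdot9\cdot2=100$ distinct smooth conics. ∎

Theorem 1.1 follows from Lemma 3.1 and Propositions 3.8, 4.1, 4.2 and 4.3.

**Remark 4.4.** The polarized surface $S_B$ determines $\tau$, and hence determines $B$ up to the finite group $\mathfrak S_5$. So the extremal surfaces form a curve in the moduli space.

## 5. Surfaces of degree twelve

In this section $D=12$, and we prove Theorem 1.2.

### 5.1. The upper bound

**Theorem 5.1** ([DLY26, Theorem 1.1]). *A set of lines through the origin of $\mathbb R^{20}$, any two of which make the same angle, has at most $90$ elements.*

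**Proposition 5.2.** *A K3 surface of degree $12$ contains at most $90$ conics.*

*Proof.* Suppose that $k\ge2$. By Lemma 2.5(c), the class $E_3=H-E_1-E_2$ is quartic. Every conic satisfies $c\cdot(E_1+E_2+E_3)=2$, so it is orthogonal to some $E_i$. Proposition 2.6(b) gives at most $72$ conics.

Suppose that $k=1$, with quartic class $E$. At most $24$ conics are orthogonal to $E$, and at most $64$ are transversal by Table 1. If $c\cdot E=2$, then $c'=H-2E-c$ is a conic. Any conic $c''$ with $c''\cdot E=2$ satisfies $c''\cdot(c+c')=-2$, so it equals $c$ or $c'$. The total is at most $24+64+2=90$.

Suppose that $k=0$, so that $t=\frac13$. By (2), the vectors $(x_c,1/\sqrt6)\in V_{\mathbb R}\oplus\mathbb R$ have square $\frac52$ and mutual products $\pm\frac12$. They span distinct equiangular lines in a space of dimension at most $20$, and Theorem 5.1 applies. ∎

Only the last case uses Theorem 5.1. Table 1 alone gives the bound $93$ there.

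### 5.2. Two surfaces from the Golay code

The following construction is modelled on Taylor's $90$ equiangular lines (see [LY18]) and on Degtyarev's quartic with $800$ conics [Deg22b].

Let $\mathcal G$ be the extended binary Golay code on a set $\Omega$ of $24$ points [CS99]. It is self-dual and doubly even, with minimum weight $8$. Any five points lie in a unique octad, and two distinct octads meet in $0$, $2$ or $4$ points.

Fix an octad $O$, two points $p,q\in O$, and a point $\infty\notin O$. Put
$$A=O\setminus\{p,q\},\qquad C=\Omega\setminus(O\cup\{\infty\}),$$
so that $|A|=6$ and $|C|=15$. For $X\subset\Omega$, write $\mathbf 1_X$ for its indicator vector and $y(X)=\sum_{i\in X}y_i$. Define
$$Y=\{y\in\mathbb Z^\Omega\mid y_p=y_q=0,\ \ y(A)=2y_\infty,\ \ y(C)=5y_\infty\},$$
$$L=\{y\in Y\mid y\bmod2\in\mathcal G\},\qquad\quad y\cdot z=2y_\infty z_\infty-\frac12\sum_{i\in\Omega}y_iz_i .$$

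The lattice $L$ is even of rank $20$. The vector $H=6\cdot\mathbf 1_{\{\infty\}}+2\cdot\mathbf 1_{A\cup C}$ lies in $L$ and satisfies $H\cdot y=2y_\infty$. So $H^2=12$, all degrees in $L$ are even, and $L$ has signature $(1,19)$.

Given two points of $O$, there are $21$ octads containing them and $\infty$. Of these, $\binom62=15$ meet $O$ in four points, so six meet $O$ in exactly the two given points. This gives two families of vectors.

* There are $90$ octads $K\ni\infty$ such that $K\cap O$ is a two-element subset of $A$. For each of them, $\mathbf 1_K\in L$ has square $-2$ and degree $2$.

* There are $36$ octads $K\ni\infty$ with $K\cap O=\{p,a\}$ for some $a\in A$. For each of them, the vector
$$\ell_K=\tfrac12\mathbf 1_{\{\infty\}\cup C}+\mathbf 1_{\{a\}}-\mathbf 1_{K\cap C}$$
has square $-2$ and degree $1$.

One has $2\ell_K\in L$ and $\ell_K-\ell_{K'}\in L$. For $y\in L$, the number $y(K)$ is even, so
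$$\ell_K\cdot y=\tfrac12\big(y(K\cap C)-y_\infty-y_a\big)\in\mathbb Z .$$
Hence $L'=L+\mathbb Z\ell_K$ is an even overlattice of index two, and it contains all $36$ vectors $\ell_K$.

**Lemma 5.3.** *The lattices $L$ and $L'$ embed primitively in the K3 lattice, with orthogonal complements*
$$T=\begin{pmatrix}8&2\\2&8\end{pmatrix}\qquad\text{and}\qquad T'=\begin{pmatrix}2&1\\1&8\end{pmatrix}.$$

*Proof.* The degree zero part of $Y$ is the root lattice $A_5\oplus A_{14}$ with its form multiplied by $-\frac12$. The projection of $Y$ to $\mathbb QH$ is generated by $H/6$. Hence $|\det Y|=2^{-19}\cdot90\cdot\frac13$.

The space $Y/2Y$ consists of the binary words satisfying the equations of $Y$ modulo $2$. The words of $\mathcal G$ vanishing at $p$ and $q$ form a space of dimension $10$. They satisfy these equations because they are orthogonal to $O$ and to its complement. So $[Y:L]=2^{10}$ and $|\det L|=60$.

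The dual vectors $\ell_K$ and $\ell_K+H/2$ have order two modulo $L$, squares $-2$ and $2$, and product $-\frac32$. They generate the $2$-part of the discriminant form of $L$, which is therefore the discriminant form $u$ of $U(2)$.

For $b\in C$, the functional $y\mapsto y_b$ is represented by $\zeta=H/6-2\cdot\mathbf 1_{\{b\}}+\frac2{15}\mathbf 1_C$, and $\zeta^2=-\frac{23}{15}$. So $2\zeta$ generates the odd part and has square $-\frac2{15}$ modulo $2\mathbb Z$. Thus
$$q_L\cong u\oplus\langle-\tfrac2{15}\rangle,\qquad q_{L'}\cong\langle-\tfrac2{15}\rangle .$$

For both $T$ and $T'$, the second dual basis vector $\xi$ has square $\frac2{15}$. The vector $4\xi$ generates the odd part of the discriminant group and has the same square modulo $2\mathbb Z$. Also $T\otimes\mathbb Z_2\cong U(2)\otimes\mathbb Z_2$. Hence $q_T\cong-q_L$ and $q_{T'}\cong-q_{L'}$.

Gluing along these isomorphisms [Nik79b, Section 1.6] gives even unimodular lattices of signature $(3,19)$, as required. ∎

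**Proposition 5.4.** *There are K3 surfaces of degree $12$ with polarized Néron–Severi lattices $(L,H)$ and $(L',H)$. Each contains $90$ conics. The first has no lines, and the second contains $36$ lines.*

*Proof.* By Lemma 5.3 and the surjectivity of the period map, there are K3 surfaces with these Néron–Severi lattices. After applying reflections and a change of sign, we may assume that $H$ is nef.

We check the conditions of Theorem 2.1. The classes of even degree in $L'$ lie in $L$. An isotropic class of degree $1$ would give one of degree $2$. It is therefore enough to exclude $y\in L$ with $(y^2,y\cdot H)$ equal to $(-2,0)$ or $(0,2)$.

In both cases $\sum y_i^2=4$. Since $\mathcal G$ has minimum weight $8$, all coordinates of $y$ are even. So $y$ has a single non-zero coordinate, which contradicts the equations of $Y$. Hence $H$ is very ample.

The $90$ classes $\mathbf 1_K$ are conics on both surfaces. The first surface has no class of odd degree, hence no lines, and so its conics are smooth. On the second surface, the $36$ classes $\ell_K$ are lines. ∎

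Propositions 5.2 and 5.4 prove Theorem 1.2, and Corollary 1.4 follows.

**Remark 5.5.** The second surface is the unique K3 surface of degree $12$ with $36$ lines found in [Deg19]. It therefore maximizes the number of lines and the number of conics at the same time.
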